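\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On two singularly perturbed\\ quantum dynamical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Holevo's paper \cite{hol}. In
Section \ref{s1} his theorem on the domain algebra, which answers a question of
Arveson, is obtained from the master equation at $t=0$ by one integration by
parts. In Section \ref{s2} we show that among the semigroups solving a backward
master equation only the minimal one is standard. The nonstandardness of the
quantum diffusion with rebound is a special case.
\end{abstract}

\section{Introduction. The backward master equation}

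Throughout, $\mathfrak{L}(\mathcal{H})$ and $\mathfrak{T}(\mathcal{H})$ denote
the bounded and the trace-class operators in a separable Hilbert space
$\mathcal{H}$. By a dynamical semigroup we mean a semigroup $T_{t}$, $t\geq 0$,
of normal completely positive maps of $\mathfrak{L}(\mathcal{H})$, with
$T_{0}=\mathrm{Id}$ and $T_{t}[I]\leq I$, whose orbits are continuous in the weak
operator topology. Its generator is
$\mathcal{L}[X]=\lim_{t\downarrow 0}t^{-1}(T_{t}[X]-X)$, defined for those $X$
for which the limit exists in that topology.

Let $W_{t}=\exp (-Kt)$ be a strongly continuous contraction semigroup in
$\mathcal{H}$, and let $L_{j}$ be operators on $\mathcal{D}=\dom K$ such that
\begin{equation}
\sum_{j}\Vert L_{j}\psi \Vert ^{2}\leq 2\,\mathrm{Re}\,\langle \psi |K\psi
\rangle ,\quad \psi \in \mathcal{D}.  \label{diss}
\end{equation}
The backward Markovian master equation (MME) with these coefficients is
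\begin{equation}
\frac{d}{dt}\langle \varphi |X_{t}\psi \rangle =\Tr G(\psi ,\varphi )X_{t},
\quad \varphi ,\psi \in \mathcal{D},\quad t\geq 0,  \label{mme}
\end{equation}
where $X_{t}$ is a weakly continuous family of bounded operators and
\begin{equation*}
G(\psi ,\varphi )=\sum_{j}|L_{j}\psi \rangle \langle L_{j}\varphi |-|K\psi
\rangle \langle \varphi |-|\psi \rangle \langle K\varphi |\ \in \
\mathfrak{T}(\mathcal{H}).
\end{equation*}
(Taking for $\mathcal{D}$ a core of $K$ gives nothing more general: by
(\ref{diss}), the $L_{j}$ and the integrated form of (\ref{mme}) extend to
$\dom K$ by continuity in the graph norm.) A dynamical semigroup
\textit{solves} the MME if $X_{t}=T_{t}[X]$ does so for every $X$.

We recall the construction of the minimal solution, see \cite{dav,chebot,chf}
and Theorem A.1 in \cite{hol9}. Differentiation of
$\langle W_{s}\psi |X_{t-s}W_{s}\psi \rangle $ in $s$ shows that a solution of
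(\ref{mme}) satisfies
\begin{equation}
\langle \psi |X_{t}\psi \rangle =\langle W_{t}\psi |X_{0}W_{t}\psi \rangle
+\int_{0}^{t}\sum_{j}\langle L_{j}W_{s}\psi |X_{t-s}L_{j}W_{s}\psi \rangle
\,ds,\quad \psi \in \mathcal{D}.  \label{duh}
\end{equation}
For $X_{0}\geq 0$ the iterations of (\ref{duh}), started from zero, increase to
$T_{t}^{\min }[X_{0}]$, where $T_{t}^{\min }$ is a dynamical semigroup solving
the MME. By induction a nonnegative solution majorizes all the iterations, so that
\begin{equation}
T_{t}^{\min }[X_{0}]\leq X_{t}\quad \text{for every solution }X_{t}\geq 0.
\label{min}
\end{equation}
A dynamical semigroup is \textit{standard} if it is the minimal solution of some
MME.

Holevo \cite{hol} studied two semigroups in which a particle on the half-line,
on reaching the origin, is restarted in a fixed state $\Omega $. The first
generalizes an example of Arveson \cite{arv}, and its domain algebra is trivial
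if $\Omega $ is nondegenerate. The proof in \cite{hol} passes to the integral
equation, compares the semigroup with the unperturbed one by means of Arveson's
criterion $\Vert T_{t}[X]-X\Vert =O(t)$ for $X\in \dom\mathcal{L}$, and shows
that the unperturbed generator has for its domain an algebra without $I$.
Arveson's proof for his special $\Omega $ combines the same criterion with an
explicit formula for $T_{t}$. Two ideas of \cite{arv} are kept in Section
\ref{s1}: that an element of $\dom\mathcal{L}$ acts near the origin like a
scalar, and that one should aim at the equality
$\Tr\Omega X^{\ast }X=|\Tr\Omega X|^{2}$. We express the first idea as an exact
boundary condition, which is read off from the MME at $t=0$. The equality then
takes one line, with no norm estimate, no auxiliary semigroup and no formula for
$T_{t}$. A related singular semigroup is the subject of Fagnola's paper
\cite{fag}, which we have not been able to consult.

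The second semigroup, the diffusion with rebound, goes back to \cite{hol4,hol5}
and is not standard. The plan of proving this by locating the pure states in the
domain of the preadjoint generator comes from \cite{hol5,hol} and from Siemon,
Holevo and Werner \cite{hsw}. In \cite{hol,hsw} it is carried out with the
forward master equation, which requires assumptions on the adjoints
$L_{j}^{\ast }$, and with gauge transformations of $K,L_{j}$. In Section
\ref{s2} we use instead the inequality $T_{t}[X]\geq W_{t}^{\ast }XW_{t}$ and
the property (\ref{min}), and so obtain a statement valid for every MME.

\section{The domain algebra in the Arveson--Holevo example}

\label{s1}

Take $\mathcal{H}=L^{2}(\mathbb{R}_{+})$ and $K=-\frac{d}{dx}$, with
$\mathcal{D}$ the space of functions in $\mathcal{H}$ whose generalized
derivative is in $\mathcal{H}$. Such functions are absolutely continuous up to
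the origin, and
\begin{equation}
\langle \varphi ^{\prime }|\psi \rangle +\langle \varphi |\psi ^{\prime
}\rangle =-\overline{\varphi (0)}\,\psi (0),\quad \varphi ,\psi \in \mathcal{D}.
\label{parts}
\end{equation}
Here $W_{t}\psi (x)=\psi (x+t)$. Given a density operator
$\Omega =\sum_{j}|l_{j}\rangle \langle l_{j}|$, put
$L_{j}\psi =\psi (0)\,l_{j}$. Then (\ref{diss}) holds with equality, and the MME
becomes
\begin{equation}
\frac{d}{dt}\langle \varphi |X_{t}\psi \rangle =\langle \varphi ^{\prime
}|X_{t}\psi \rangle +\langle \varphi |X_{t}\psi ^{\prime }\rangle
+\overline{\varphi (0)}\,\psi (0)\Tr\Omega X_{t}.  \label{shift}
\end{equation}
The \textit{domain algebra} of a dynamical semigroup is the set \cite{arv}
\begin{equation*}
\mathcal{A}=\{X:\ X,\ X^{\ast }X,\ XX^{\ast }\in \dom\mathcal{L}\}.
\end{equation*}

\begin{theorem}[Holevo \cite{hol}]
\label{t1} Let $T_{t}$ be a dynamical semigroup solving (\ref{shift}), where
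$\Omega $ is any density operator. Then every $X\in \mathcal{A}$ satisfies
\begin{equation}
\left[ X-(\Tr\Omega X)I\right] \Omega =\Omega \left[ X-(\Tr\Omega X)I\right] =0.
\label{main}
\end{equation}
For nondegenerate $\Omega $ one has $\mathcal{A}=\mathbb{C}\cdot I$.
\end{theorem}

\begin{lemma}
\label{l1} If $X\in \dom\mathcal{L}$ and $\psi \in \mathcal{D}$, then
$X\psi \in \mathcal{D}$ and
\begin{equation*}
(X\psi )(0)=\psi (0)\Tr\Omega X.
\end{equation*}
\end{lemma}

\textit{Proof.} Put $\eta =X\psi ^{\prime }-\mathcal{L}[X]\psi \in \mathcal{H}$.
For $X_{t}=T_{t}[X]$ and $t=0$, the equation (\ref{shift}) says that
\begin{equation*}
\langle \varphi ^{\prime }|X\psi \rangle +\langle \varphi |\eta \rangle
=-\overline{\varphi (0)}\,\psi (0)\Tr\Omega X,\quad \varphi \in \mathcal{D}.
\end{equation*}
The right side vanishes for $\varphi \in C_{c}^{\infty }(0,\infty )$, so $\eta $
is the generalized derivative of $X\psi $. Hence $X\psi \in \mathcal{D}$, and by
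(\ref{parts}) the left side equals $-\overline{\varphi (0)}\,(X\psi )(0)$.
$\square $

\medskip

\textit{Proof of Theorem \ref{t1}.} Let $X\in \mathcal{A}$ and $c=\Tr\Omega X$.
Since $T_{t}[X^{\ast }]=T_{t}[X]^{\ast }$, also $X^{\ast }\in \mathcal{A}$.
Choose $\psi \in \mathcal{D}$ with $\psi (0)=1$. Lemma \ref{l1}, applied in turn
to $X^{\ast }X$, to $X^{\ast }$ (with the vector $X\psi \in \mathcal{D}$) and to
$X$, gives
\begin{equation*}
\Tr\Omega X^{\ast }X=(X^{\ast }X\psi )(0)=\bar{c}\,(X\psi )(0)=|c|^{2}.
\end{equation*}
But $\Tr\Omega X^{\ast }X-|c|^{2}$ is the squared Hilbert--Schmidt norm of
$(X-cI)\Omega ^{1/2}$. Thus $(X-cI)\Omega =0$. The same relation for $X^{\ast }$
is the adjoint of $\Omega (X-cI)=0$, which proves (\ref{main}). If $\Omega $ is
nondegenerate, it follows that $X=cI$. Conversely, the multiples of $I$ lie in
$\mathcal{A}$ because $T_{t}$ is unital. $\square $

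\medskip

\textbf{Remark.} Unitality was used only in the last sentence. In \cite{hol} it
belongs to the setting of the theorem and is quoted from \cite{hol4}; here is a
direct check. By (\ref{parts}) the constant $I$ solves (\ref{shift}). So
$Z_{t}=I-T_{t}[I]$ is a solution with $Z_{0}=0$, and (\ref{duh}) gives
\begin{equation*}
\langle \psi |Z_{t}\psi \rangle =\int_{0}^{t}|\psi (s)|^{2}z(t-s)\,ds,\qquad
z(t)=\Tr\Omega Z_{t}\in \lbrack 0,1],
\end{equation*}
for $\psi \in \mathcal{D}$, hence for all $\psi \in \mathcal{H}$. Summation over
$\psi =l_{j}$ yields $z=p\ast z$, where $p=\sum_{j}|l_{j}|^{2}$ is a probability
density. Multiply by $e^{-t}$ and integrate. As
$\int_{0}^{\infty }e^{-t}p(t)\,dt<1$, we get $z=0$ almost everywhere, and so
$Z_{t}=0$.

\section{Nonstandard solutions of the master equation}

\label{s2}

\subsection{Solutions other than the minimal one}

In this subsection $\mathcal{H}$, $K$ and $L_{j}$ are arbitrary, as in the
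Introduction.

\begin{theorem}
\label{t2} If a dynamical semigroup $T_{t}$ solves (\ref{mme}) and differs from
the minimal solution $T_{t}^{\min }$, then it is not standard.
\end{theorem}

The following lemma is a counterpart of the results on rank one operators in
\cite[Section 3.1]{hol} and \cite{hsw}. It is restricted to pure states, but
assumes nothing about the $L_{j}$ beyond (\ref{diss}).

\begin{lemma}
\label{l2} Let $T_{t}$ be a dynamical semigroup solving (\ref{mme}). Suppose
that $\psi \in \mathcal{H}$ and $\sigma \in \mathfrak{T}(\mathcal{H})$ satisfy
\begin{equation*}
\frac{d}{dt}\langle \psi |T_{t}[X]\psi \rangle \Big|_{t=0}=\Tr\sigma X,\quad
X\in \mathfrak{L}(\mathcal{H}).
\end{equation*}
Then $\psi \in \dom K$.
\end{lemma}

\textit{Proof.} We may assume $\psi \neq 0$. By (\ref{duh}),
$T_{t}[X]\geq W_{t}^{\ast }XW_{t}$ for $X\geq 0$. For $X=|f\rangle \langle f|$
with $f\in \dom K^{\ast }$ this gives
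\begin{equation*}
\langle \psi |T_{t}[X]\psi \rangle \geq |\langle \psi |W_{t}^{\ast }f\rangle
|^{2},
\end{equation*}
with equality at $t=0$. Comparing the right derivatives at $t=0$, we find
\begin{equation}
\langle f|\sigma f\rangle \geq -2\,\mathrm{Re}\,\langle f|\psi \rangle \langle
\psi |K^{\ast }f\rangle ,\quad f\in \dom K^{\ast }.  \label{ineq}
\end{equation}
Suppose that the linear functional $f\mapsto \langle \psi |K^{\ast }f\rangle $
is unbounded. Then there are $f_{n}\in \dom K^{\ast }$ with
$\Vert f_{n}\Vert \rightarrow 0$ and $\langle \psi |K^{\ast }f_{n}\rangle =-n$.
Since $\dom K^{\ast }$ is dense, it contains a vector $g$ with
$\langle g|\psi \rangle =1$. For $f=g+f_{n}$ the left side of (\ref{ineq}) stays
bounded, while the right side is $2n(1+o(1))$. This is impossible. Hence the
functional is bounded, that is, $\psi \in \dom K^{\ast \ast }=\dom K$.
$\square $

\medskip

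\textit{Proof of Theorem \ref{t2}.} Suppose that $T_{t}$ solves (\ref{mme}) and
is also the minimal solution of a second MME, with $\tilde{\mathcal{D}}$ and
$\tilde{G}$ in place of $\mathcal{D}$ and $G$. Lemma \ref{l2} with
$\sigma =\tilde{G}(\psi ,\psi )$ shows that
$\tilde{\mathcal{D}}\subseteq \mathcal{D}$. For
$\varphi ,\psi \in \tilde{\mathcal{D}}$ and any $X$, both
$\Tr\tilde{G}(\psi ,\varphi )X$ and $\Tr G(\psi ,\varphi )X$ equal the
derivative of $\langle \varphi |T_{t}[X]\psi \rangle $ at $t=0$. Thus the second
MME is the restriction of (\ref{mme}) to $\tilde{\mathcal{D}}$, and
$T_{t}^{\min }$ solves it too. Applying (\ref{min}) to the second equation and
then to the first, we obtain
\begin{equation*}
T_{t}[X]\leq T_{t}^{\min }[X]\leq T_{t}[X],\quad X\geq 0.
\end{equation*}
Therefore $T_{t}=T_{t}^{\min }$. $\square $

\subsection{Application to the diffusion with rebound}

Again let $\mathcal{H}=L^{2}(\mathbb{R}_{+})$. Now $K=-\frac{d^{2}}{dx^{2}}$ is
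the selfadjoint operator with the domain
\begin{equation*}
\mathcal{D}=\{\psi :\ \psi ,\psi ^{\prime },\psi ^{\prime \prime }\in
\mathcal{H},\ \psi (0)=0\},
\end{equation*}
and there is a single operator $L=\sqrt{2}\,\frac{d}{dx}$, so that
\begin{equation}
G(\psi ,\varphi )=2|\psi ^{\prime }\rangle \langle \varphi ^{\prime }|+|\psi
^{\prime \prime }\rangle \langle \varphi |+|\psi \rangle \langle \varphi
^{\prime \prime }|.  \label{G}
\end{equation}
Let $T_{t}^{0}$ be the minimal solution of this MME, $S_{t}^{0}$ its preadjoint,
which is a strongly continuous semigroup in $\mathfrak{T}(\mathcal{H})$, and
$\mathcal{K}_{0}$ the generator of $S_{t}^{0}$. For a density operator $\Omega $
put $\Lambda \lbrack \omega ]=-\Omega \Tr\mathcal{K}_{0}[\omega ]$; in terms of
the kernel of $\omega $ this is written in \cite{hol} as
$\Omega \,\frac{d}{dx}\omega (x,x)|_{x=0}$. The diffusion with rebound is the
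dynamical semigroup constructed in \cite{hol4} as the minimal solution of
\begin{equation}
\frac{d}{dt}\Tr\omega T_{t}[X]=\Tr\left( \mathcal{K}_{0}[\omega ]+\Lambda
\lbrack \omega ]\right) T_{t}[X],\quad \omega \in \dom\mathcal{K}_{0}.
\label{reb}
\end{equation}

\begin{proposition}[Holevo \cite{hol5,hol}]
\label{p1} For any density operator $\Omega $, a dynamical semigroup $T_{t}$
satisfying (\ref{reb}) is not standard.
\end{proposition}

\textit{Proof.} We check the two hypotheses of Theorem \ref{t2}. Let
$\varphi ,\psi \in \mathcal{D}$. The function $h=\bar{\varphi}\psi $ has
$h,h^{\prime },h^{\prime \prime }\in L^{1}(\mathbb{R}_{+})$ and
$h(0)=h^{\prime }(0)=0$. If $M_{u}$ is the multiplication by a smooth function
$u$ with $u,u^{\prime },u^{\prime \prime }$ bounded, then (\ref{G}) gives
\begin{equation}
\Tr G(\psi ,\varphi )M_{u}=\int_{0}^{\infty }uh^{\prime \prime
}\,dx=\int_{0}^{\infty }u^{\prime \prime }h\,dx=\langle \varphi |M_{u^{\prime
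\prime }}\psi \rangle .  \label{mult}
\end{equation}

For $\omega =|\psi \rangle \langle \varphi |$, the integrated MME for
$T_{t}^{0}$ reads
$S_{t}^{0}[\omega ]-\omega =\int_{0}^{t}S_{s}^{0}[G(\psi ,\varphi )]\,ds$. So
$\omega \in \dom\mathcal{K}_{0}$ and
$\mathcal{K}_{0}[\omega ]=G(\psi ,\varphi )$. By (\ref{mult}) with $u=1$ we have
$\Lambda \lbrack \omega ]=0$. Hence (\ref{reb}) implies that $T_{t}$ solves the
same MME as $T_{t}^{0}$.

Suppose that $T_{t}=T_{t}^{0}$. Then (\ref{reb}) at $t=0$ gives $\Lambda =0$,
that is, $\Tr\mathcal{K}_{0}[\omega ]=0$ on $\dom\mathcal{K}_{0}$. It follows
that $S_{t}^{0}$ preserves the trace and $T_{t}^{0}[I]=I$. On the other hand,
the survival probability of the classical absorbed diffusion,
\begin{equation*}
u(t,x)=\frac{1}{\sqrt{\pi t}}\int_{0}^{x}e^{-y^{2}/4t}\,dy,\quad t>0,
\end{equation*}
satisfies $\partial _{t}u=\partial _{x}^{2}u$, $0\leq u<1$, and
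$u(t,x)\rightarrow 1$ as $t\downarrow 0$ for $x>0$. By (\ref{mult}) the weakly
continuous family $X_{t}=M_{u(t,\cdot )}$, $X_{0}=I$, satisfies the MME for
$t>0$, and then also at $t=0$, since the right side of (\ref{mme}) is continuous
in $t$. Now (\ref{min}) gives $I=T_{t}^{0}[I]\leq M_{u(t,\cdot )}$, contrary to
$u<1$. Thus $T_{t}$ differs from $T_{t}^{0}$, and Theorem \ref{t2} applies.
$\square $

\end{document}
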